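\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title[Doubling coverings]{Doubling coverings via projections and nearest roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cluckers, Friedland and Yomdin used resolution of singularities to cover the part of the unit ball of $\C^n$ outside the $\delta$-neighborhood of an algebraic hypersurface by
$$
\kappa(\U)\le C(\log(2/\delta))^n
$$
doubling charts. They obtained a similar bound, with exponent $n-1$, for regular level hypersurfaces. We prove both results by a short induction on the dimension, based on Rouch\'e's theorem and the Schwarz lemma. For complements, the proof gives a constant $C$ {\it depending only on the dimension and the degree}, which they left open. The same induction yields their bound for a-charts covering a real semi-algebraic set.
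\end{abstract}

\maketitle

\section{Introduction}

We begin with the notion of a doubling covering, due to Friedland and Yomdin \cite{FY17}, in the form used in \cite{CFY}. Write $B^n_r\subset\C^n$ for the closed Euclidean ball of radius $r$ about the origin. A {\it doubling chart} in an $n$-dimensional complex manifold $Y$ is a map $\psi:B_1^n\to Y$ which extends to an injective holomorphic map from a neighborhood of $B_2^n$ into $Y$. A finite family $\U$ of such charts is a {\it doubling covering of $G$ in $Y$} if the sets $\psi(B_1^n)$ cover the closure of $G$. The number of charts is denoted by $\kappa(\U)$.

Near a hypersurface in $\C^n$, $n\ge2$, round balls are inefficient: to come within distance $\delta$ of it one needs a power of $1/\delta$ of them. Holomorphic charts can follow the hypersurface, and far fewer are required. Logarithmic bounds were proved in \cite{FY17} for level sets of polynomials with non-degenerate critical points, and in \cite{FY} for chains of charts joining two points outside a hypersurface. Cluckers, Friedland and Yomdin \cite{CFY} then obtained power-logarithmic bounds for whole coverings and arbitrary singularities. They reduce to monomials by Hironaka's theorem. Their constants therefore depend on a resolution, and they leave open whether these can be made uniform.

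The purpose of this paper is to prove their bounds {\it without resolution of singularities or any preparation theorem}. For a polynomial $P$ of degree $d\ge 1$ on $\C^n$ put $Y_c=\{P=c\}$. Let $\|P\|$ be the sum of the moduli of its coefficients, and call $P$ normalized if $\|P\|=1$. The next two statements contain Theorems 1.1 and 1.2 of \cite{CFY}.

\begin{thm}[Complements]\label{thm-complement}
Let $0<\delta\le1$ and $G_\delta=\{a\in B_1^n:\dist(a,Y_0)\ge\delta\}$. Then $G_\delta$ has a doubling covering $\U$ in $\C^n\setminus Y_0$ with
$$
\kappa(\U)\le C_1(\log(2/\delta))^n,
$$
where $C_1$ depends only on $n$ and $d$.
\end{thm}

\begin{thm}[Regular levels]\label{thm-regular}
Let $c$ be a regular value of $P$, at distance $\rho\le 1$ from the set of singular values. Then $Y_c\cap B_1^n$ has a doubling covering $\U$ in $Y_c$ with
$$
\kappa(\U)\le C_2(\log(2/\rho))^{n-1},
$$
where $C_2$ depends only on $P$.
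\end{thm}

In Theorem \ref{thm-regular} some dependence on $P$ is unavoidable (Example \ref{exa}). It disappears if $\rho$ is replaced by a lower bound for the gradient, see \eqref{eq:grad}.

The ingredients of the proof have earlier sources. Using the nearest root of a polynomial as a center goes back to Cohen's cell decomposition \cite{Co}. In the holomorphic setting, induction over the complement of a discriminant, with roots as centers, underlies the complex cells of Binyamini and Novikov \cite{BN} (see also \cite{BCN}). This is the work closest to ours in method, and Lemma \ref{lem:const} is essentially the polydisc case of their monomialization lemma. Their covers allow ramified maps and cells of lower dimension, which doubling coverings do not. We avoid both by choosing a projection whose discriminant is far from the point to be covered. The tool for this, Lemma \ref{lem:dir}, is a quantitative statement in the spirit of Mostowski's regular projections \cite{Mo} (see also \cite{Pa}). Both lemmas are proved here, and no result of these papers is used.

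The method also applies to the real analytic parametrizations of Yomdin \cite{Y91,Y08}. Let $I=[-1,1]$.

\begin{defin}[a-charts]
An {\it a-chart} is a map $\psi:I^m\to\R^n$ whose components $\psi_k$ extend holomorphically to the closed polydisc of radius $3$ and satisfy $|\psi_k-\psi_k(0)|\le1$ there.
\end{defin}

For $S\subset\R^n$ let $S_\delta$ be its closed $\delta$-neighborhood in the maximum norm. The following is Theorem 1.4 of \cite{CFY}, where it is deduced from the pre-parameterization theorem of \cite{CPW}.

\begin{thm}\label{thm-real}
For each semi-algebraic $X\subset I^n$ of dimension $m>0$ there are a semi-algebraic $S\subset I^n$ with $\dim S<m$ and a constant $C$ such that, for all $0<\delta\le1$, at most $C(\log(1/\delta))^m$ semi-algebraic a-charts $I^m\to\R^n$ suffice to cover $X\setminus S_\delta$. Both $C$ and the complexity of $S$ admit bounds depending only on the complexity of $X$.
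\end{thm}

Theorems \ref{thm-complement} and \ref{thm-regular} are proved in Section \ref{sec:complex}, and Theorem \ref{thm-real} in Section \ref{sec:real}. We do not treat the further real results of \cite{CFY}, on fibers of semi-algebraic maps and on subanalytic and power-subanalytic families.

\section{Proof of Theorems \ref{thm-complement} and \ref{thm-regular}}\label{sec:complex}

We project along a well chosen direction and cover the complement of the discriminant by induction. Over each chart the hypersurface splits into disjoint graphs. Their differences are almost constant, so Whitney discs attached to the nearest graph move with it and never meet the others.

\subsection{Proof of Theorem \ref{thm-complement}}

Let $\Delta\subset\C$ be the open unit disc. The induction keeps track of the algebraic degree of the charts.

\begin{defin}
A holomorphic function $f$ on $\Delta^m$ has {\it degree at most $D$} if $Q(w,f(w))\equiv0$ for some polynomial $Q(w,y)$ of total degree at most $D$ which is monic in $y$. A map has degree at most $D$ if its components do.
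\end{defin}

Affine substitutions in $w$ do not raise the degree. Suppose that $g_1,\dots,g_k$ have degree at most $D$, with equations $Q_1,\dots,Q_k$, and that $H(w,g_1,\dots,g_k,f)\equiv0$ for a polynomial $H(w,u,y)$ monic in $y$. Then the degree of $f$ is bounded in terms of $D$, $k$ and $\deg H$. Indeed, the product of the $H(w,u_1,\dots,u_k,y)$ over all choices of roots $u_i$ of $Q_i(w,\cdot)$ is an iterated resultant, and it is monic in $y$. In particular, sums, products and roots of monic equations preserve boundedness of the degree.

\begin{prp}\label{prp:main}
Let $Y\subset\C^n$ be the zero set of a nonzero polynomial $P$ of degree at most $d$, and let $0<\delta,\e\le1$. There are at most $C(\log(2/\delta))^n$ injective holomorphic maps $\psi:\Delta^n\to\C^n\setminus Y$ of degree at most $D$ such that the sets $\psi(\e\Delta^n)$ cover
$$
G=\{a\in B_1^n:\dist(a,Y)\ge\delta\}.
$$
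Here $C=C(n,d,\e)$, while $D=D(n,d)$ does not depend on $\e$.
\end{prp}

Theorem \ref{thm-complement} follows at once: take $\e=1/(3\sqrt n)$ and the charts $z\mapsto\psi(z/3)$. The proposition rests on two lemmas.

\begin{lem}\label{lem:const}
For each $D$ there is $\eta\in(0,1)$ such that every nowhere vanishing $f$ of degree at most $D$ on $\Delta^m$ satisfies
$$
|f(w)/f(\tilde w)-1|<1/2\qquad\text{for all }w,\tilde w\in\eta\Delta^m.
$$
\end{lem}

\begin{proof}
We may assume that $f(0)=1$. Fix $w\in\Delta^m$. The function $h(t)=f(tw)+\overline{f(\bar tw)}$ on $\Delta$ has degree at most some $N=N(D)$, and $h(0)=2$. After dividing its equation $Q(t,y)$ by a power of $y$ we have $Q(t,0)\not\equiv0$, so $h$ has at most $N$ zeros. For real $t$ we have $h(t)=2\operatorname{Re}f(tw)$. Hence the path $f(tw)$, $0\le t<1$, meets the imaginary axis at most $N$ times, and the continuous argument of $f$ vanishing at $0$ satisfies $|\arg f(w)|<(N+1)\pi$.

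Thus $g=f^{1/(2N+2)}$, with $g(0)=1$, has positive real part on $\Delta^m$. By the Schwarz lemma, $|(g-1)/(g+1)|\le\eta$ on $\eta\Delta^m$. So $f$ is as close to $1$ there as we wish, once $\eta$ is small in terms of $N$.
\end{proof}

\begin{lem}\label{lem:dir}
For $n,d\ge1$ there are $\theta\in(0,1)$ and a finite set $V\subset\{v\in\C^n:v_1\ne0\}$ with the following property. Let $Y$ be the zero set of a squarefree polynomial $P$ of degree $d$, and let $\dist(a,Y)\ge\delta>0$. Then for some $v\in V$, every line $b+\C v$ with $|b-a|\le\theta\delta$ meets $Y$ in exactly $d$ distinct points.
\end{lem}

\begin{proof}
Translate $a$ to the origin, and let $P_k$ be the homogeneous part of $P$ of degree $k$. The homogenization
$$
F(w,s)=s^dP(w/s)=P_0s^d+P_1(w)s^{d-1}+\dots+P_d(w)
$$
is squarefree, and $P_0\ne0$. So $E=P_d\cdot\disc_sF$ is a nonzero polynomial in $w$, of degree bounded in terms of $d$.

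There are a finite set $V\subset\{v_1\ne0\}$ and $r>0$, depending only on $n,d$, such that each nonzero polynomial within this degree bound has no zeros on some closed ball $B(v,r)$ with $v\in V$. Indeed, a ball which serves one polynomial serves all nearby ones, and the normalized polynomials form a compact set. Choose such a $v$ for $E$, and put $M=2r+\max_{u\in V}|u|$ and $\theta=r/M$.

On $B(v,r)$ the roots $\sigma_1(w),\dots,\sigma_d(w)$ of $F(w,\cdot)$ are holomorphic, and they are nonzero and distinct at every point. Since $w/\sigma_j(w)\in Y$, we have
\begin{equation}\label{eq:sigma}
|\sigma_j(w)|<M/\delta .
\end{equation}
Let $|b|\le\theta\delta$. Then $v+sb\in B(v,r)$ for $|s|\le M/\delta$. By \eqref{eq:sigma} and Rouch\'e's theorem, this disc contains a solution $s_j$ of
$$
s=\sigma_j(v+sb).
$$
The $s_j$ are nonzero and distinct, because the $\sigma_j$ are so at every point. Moreover, $P(b+v/s_j)=s_j^{-d}F(v+s_jb,s_j)=0$. Thus $z\mapsto P(b+zv)$, which has degree $d$ since $P_d(v)\ne0$, has the $d$ distinct roots $1/s_j$.
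\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:main}]
We use induction on $n$, the case $n=0$ being trivial. Replace $P$ by the squarefree part of $(x_1-2)P$, and let $d$ now denote its degree. This enlarges $Y$ without changing $G$.

It is enough to cover, for each $v\in V$, the set $G_v$ of those $a\in G$ for which the conclusion of Lemma \ref{lem:dir} holds with this $v$. Since $v_1\ne0$, the line $a+\C v$ meets $\{x_1=2\}\subset Y$ within distance $A=3|v|/|v_1|$ of $a$. Assume that $G_v\neq\emptyset$, and pass to unitary coordinates $(x',x_n)$ whose last axis is $\C v$. Up to a constant factor, $P$ is then monic of degree $d$ in $x_n$. Its discriminant $R(x')$ is nonzero of degree at most $d^2$, and
$$
\dist(a',\{R=0\})\ge\theta\delta\qquad\text{for all }a=(a',a_n)\in G_v.
$$

\smallskip
\noindent{\it The charts.}
For any holomorphic $\varphi:\Delta^{n-1}\to\{R\ne0\}$ of degree at most $D(n-1,d^2)$ we can write
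$$
P(\varphi(w'),y)=\prod_{j=1}^d(y-\xi_j(w')),
$$
with $\xi_j$ holomorphic and distinct at every point. The differences $\xi_k-\xi_j$, $k\ne j$, vanish nowhere and have degree bounded in terms of $n,d$. So Lemma \ref{lem:const} applies to them with some $\eta=\eta(n,d)$.

Apply the induction hypothesis to $R$, with $\theta\delta$ and $\e\eta$ in place of $\delta$ and $\e$. It gives $O((\log(2/\delta))^{n-1})$ such maps $\varphi$, all injective, for which the sets $\varphi(\e\eta\Delta^{n-1})$ cover the projection of $G_v$. Here implied constants depend on $n,d,\e$. Choose also a set $T\subset\C\setminus\{0\}$ of $O(\log(2/\delta))$ points such that the discs $\tau(1+\frac{\e}{10}\Delta)$, $\tau\in T$, cover $\{\delta\le|t|\le A\}$. For this, cover $\{1\le|t|\le2\}$ and rescale by powers of $2$.

For each $\varphi$, each $j$ and each $\tau\in T$ define on $\Delta^n$
\begin{equation}\label{eq:chart}
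\psi(w',w_n)=\Big(\varphi(\eta w'),\ \xi_j(\eta w')+\tau\big(1+\tfrac{w_n}{10}\big)\Big).
\end{equation}
These are $O((\log(2/\delta))^n)$ injective holomorphic maps, of degree bounded in terms of $n,d$. We keep those whose image misses $Y$.

\smallskip
\noindent{\it They cover.}
Let $a\in G_v$, and write $a'=\varphi(\eta b')$ with $b'\in\e\Delta^{n-1}$. Choose $j$ so that $\xi_j(\eta b')$ is {\it a root nearest to $a_n$}, and put $t=a_n-\xi_j(\eta b')$. Then $\delta\le|t|\le A$, so $t=\tau(1+b_n/10)$ with $\tau\in T$ and $|b_n|<\e$. For the corresponding map \eqref{eq:chart} we have $a=\psi(b',b_n)$, and we only need to see that this map was kept.

Suppose that the last coordinate of some $\psi(w)$ equals $\xi_k(\eta w')$, and put $u=\xi_k-\xi_j$. Then $u(\eta w')=\tau(1+w_n/10)\ne0$. Hence $k\ne j$ and
$$
\frac{u(\eta b')}{t}=\frac{u(\eta b')}{u(\eta w')}\cdot\frac{10+w_n}{10+b_n}.
$$
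The two factors are within $1/2$ and $2/9$ of $1$, so their product is within $5/6$ of $1$. Therefore
\begin{equation}\label{eq:nearer}
|a_n-\xi_k(\eta b')|=|t-u(\eta b')|<|t|,
\end{equation}
contrary to the choice of $j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-regular}}

Here the graphs of the $\xi_j$ are themselves the charts. What we need is a version of Lemma \ref{lem:dir} at a regular point of $Y$.

\begin{lem}\label{lem:dir2}
For $n,d\ge1$ there are $\theta\in(0,1)$ and a finite set $V\subset\C^n\setminus\{0\}$ with the following property. Let $Y$ be the zero set of a normalized squarefree polynomial $P$ of degree $d$. Let $a\in Y\cap B_1^n$ satisfy $|\nabla P(a)|\ge\delta$, where $0<\delta\le1$. Then for some $v\in V$, every line $b+\C v$ with $|b-a|\le\theta\delta^2$ meets $Y$ in exactly $d$ distinct points.
\end{lem}

\begin{proof}
The case $d=1$ is clear, so let $d\ge2$. All constants below depend only on $n,d$. Translate $a$ to the origin; the coefficients of $P$ remain bounded. In the notation of the proof of Lemma \ref{lem:dir} we now have $P_0=0$. So $F$ has degree $d-1$ in $s$, and its leading coefficient is the linear form $P_1$, of norm at least $\delta$.

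Put $E=P_1P_d\disc_sF$. By the same compactness argument, choose $V$ and $r$ so that $E$ has no zeros on $B(v,2r)$ for some $v\in V$. Points $w\in B(v,r)$ are at distance at least $r$ from $\ker P_1$, so $|P_1(w)|\ge r\delta$. By Cauchy's bound for the roots of a polynomial, the $d-1$ roots $\sigma_j(w)$ satisfy \eqref{eq:sigma} with a suitable constant $M$. For $|b|\le r\delta/M$, Rouch\'e's theorem gives as before $d-1$ distinct roots $1/s_j$ of the degree $d$ polynomial $g(z)=P(b+zv)$. They all have modulus at least $\delta/M$.

For $|b|\le1$ we have $|g(0)|\le K|b|$ and $|g'(0)|\ge r\delta-K|b|$, with a constant $K$. Writing $g'/g$ as a sum over the roots shows that some root has modulus at most $d|g(0)/g'(0)|$. If $\theta$ is small and $|b|\le\theta\delta^2$, this is less than $\delta/M$, so this root differs from the previous ones.
\end{proof}

Let $c$ be a regular value, so that $P-c$ is squarefree. Suppose that
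\begin{equation}\label{eq:hyp}
|\nabla P|\ge\delta\,\|P-c\|\quad\text{on }Y_c\cap B_1^n,\qquad 0<\delta\le1.
\end{equation}
Apply Lemma \ref{lem:dir2} to $(P-c)/\|P-c\|$, and consider the points $a\in Y_c\cap B_1^n$ served by a given $v\in V$. In unitary coordinates with last axis $\C v$, their projections $a'$ are at distance at least $\theta\delta^2$ from the zeros of the discriminant of $P-c$. Cover these projections by Proposition \ref{prp:main}, in dimension $n-1$ and with $\e=1/(3\sqrt n)$. Over each resulting map $\varphi$ the roots $\xi_1,\dots,\xi_d$ of $P-c$ are holomorphic, and $z\mapsto(\varphi(z/3),\xi_j(z/3))$ is a doubling chart in $Y_c$. Together these charts form a doubling covering $\U$ of $Y_c\cap B_1^n$ with
\begin{equation}\label{eq:grad}
\kappa(\U)\le C(n,d)\,(\log(2/\delta))^{n-1}.
\end{equation}

It remains to compare $\delta$ with $\rho$. Let $c_1,\dots,c_l$ be the singular values of $P$. Their number is finite, since $P$ is constant on each irreducible component of its critical set. The Nullstellensatz gives an integer $N\ge1$ and polynomials $A_k$ with
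$$
\prod_{i=1}^l(P-c_i)^N=\sum_{k=1}^nA_k\,\frac{\partial P}{\partial x_k}.
$$
Hence $\rho^{lN}\le K_P|\nabla P|$ on $Y_c\cap B_1^n$, with $K_P$ depending only on $P$. If this set is nonempty, then $|c|\le\|P\|$, and so $\|P-c\|\le2\|P\|$. Thus \eqref{eq:hyp} holds with $\delta=\min\{1,\rho^{lN}/(2K_P\|P\|)\}$, and \eqref{eq:grad} gives Theorem \ref{thm-regular}. \qed

\begin{exa}\label{exa}
No bound in terms of $n,d,\rho$ alone is possible, even for normalized $P$. Fix $0<s\le1$. For $0<\lambda<1/4$ put
$$
P(x,y)=\frac{(x(xy+\lambda)-s)^2}{(1+\lambda+s)^2},\qquad c=\frac{s^2}{(1+\lambda+s)^2}.
$$
Then $\|P\|=1$. Since $x(xy+\lambda)$ has no critical points, the only singular value of $P$ is $0$, and $s^2/9\le\rho\le s^2$. The hyperbola $xy=-\lambda$ is a connected component of $Y_c$, and its part $2\lambda\le|x|\le1/2$ lies in $B_1^2$. On a doubling chart in this component, $x$ is a univalent function without zeros on $2\Delta$. Koebe's one-quarter theorem gives $|x'/x|\le4$ on $\Delta$, so $\log|x|$ varies there by at most $8$. Hence $\kappa(\U)\ge\frac18\log\frac1{4\lambda}$, which is unbounded as $\lambda\to0$.
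\end{exa}

\section{Analytic parametrizations of real semi-algebraic sets}\label{sec:real}

In Theorem \ref{thm-real} we are free to choose $S$. The discriminants can therefore be discarded, and Lemma \ref{lem:dir} is not needed. However, the charts must be real, that is, real-valued at real points. To obtain real centers we adjoin the midpoints of pairs of roots; compare the treatment of real cells in \cite{BN}.

\subsection{Real charts}

We shall use the following observation. Suppose that a polynomial in $y$, whose coefficients are real holomorphic functions on $\Delta^m$, has holomorphic roots which are distinct at every point. If a root $\xi$ takes a real value at one real point, then $\xi$ is real. Indeed, $\overline{\xi(\bar w)}$ is a root agreeing with $\xi$ at that point.

\begin{prp}\label{prp:real}
Let $Y\subset\C^n$ be the zero set of a nonzero real polynomial $P$ of degree at most $d$. There is a set $Z\subset\R^n$, the zero set of a nonzero real polynomial of degree bounded in terms of $n,d$, with the following property. For $0<\delta,\e\le1$ there are at most $C(n,d,\e)(\log(2/\delta))^n$ real holomorphic maps $\psi:\Delta^n\to\C^n\setminus Y$ of degree at most $D(n,d)$ such that the sets $\psi((-\e,\e)^n)$ cover $\{a\in\R^n:|a|\le1,\ \dist(a,Z)\ge\delta\}$.
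\end{prp}

\begin{proof}
We again use induction, starting from $n=0$. After a rotation we may take $P$ monic in $x_n$, and we multiply it by $x_n-2$. Let $P^*$ be the squarefree part of $\prod(x_n-\frac{\xi+\tilde\xi}2)$, where $\xi,\tilde\xi$ run independently over the roots of $P(x',\cdot)$. This is a real polynomial of bounded degree, monic in $x_n$. Its roots include those of $P$ and, for real $x'$, their real parts. The induction hypothesis for its discriminant gives a set $Z'$, and we put $Z=(Z'\times\R)\cup\{x\in\R^n:P^*(x)=0\}$.

Form the maps \eqref{eq:chart} as before, with $P^*$ in place of $P$. Use the real maps $\varphi$ given by induction, those roots $\xi_j$ which are real, and a set $T\subset\R\setminus\{0\}$ of $O(\log(2/\delta))$ points whose discs cover the real $t$ with $\delta\le|t|\le3$. Keep the maps which miss $Y$. By continuity of roots,
$$
P(\varphi(w'),y)=\prod_k(y-\xi_k(w'))^{e_k}
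$$
with constant exponents $e_k\ge0$.

Given $a$, write $a'=\varphi(\eta b')$ with $b'\in(-\e,\e)^{n-1}$. Let $\xi_j(\eta b')$ be nearest to $a_n$ among the {\it real} roots of $P^*(a',\cdot)$, one of which is $2$. Then $\xi_j$ is real, and $t=a_n-\xi_j(\eta b')$ satisfies $\delta\le|t|\le3$. So $a\in\psi((-\e,\e)^n)$ for a map \eqref{eq:chart} with this $j$. If this map met $Y$, we would obtain \eqref{eq:nearer} for some $k$ with $e_k>0$. But then $\operatorname{Re}\xi_k(\eta b')$ would be a real root of $P^*(a',\cdot)$ at distance less than $|t|$ from $a_n$, a contradiction.
\end{proof}

By rescaling, the unit ball in this proposition may be replaced by $I^n$.

\subsection{Proof of Theorem \ref{thm-real}}

Below, ``bounded'' means bounded in terms of the complexity of $X$. We use the basic facts on semi-algebraic cell decomposition and dimension \cite{vdD}.

Divide the $m$-dimensional smooth part of $X$ according to which Pl\"ucker coordinate of the tangent plane has the largest modulus. Decompose each part into $C^1$ cells, listing the corresponding $m$ coordinates first. Then $X$ is the union of a set $X_0$ of dimension less than $m$ and boundedly many cells $\Gamma$, all of bounded complexity. Up to the order of the coordinates, each $\Gamma$ is the graph of a $C^1$ map $f:U\to I^{n-m}$ with $U\subset I^m$ open in $\R^m$. The first partial derivatives of $f$ are, up to sign, ratios of Pl\"ucker coordinates to the largest one, so they have modulus at most $1$.

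Each component of $f$ satisfies $Q_i(x,f_i(x))=0$ for a nonzero squarefree real polynomial $Q_i(x,y)$ of bounded degree. As $f_i$ omits the value $2$, we may assume that $y-2$ does not divide $Q_i$. Let $L_i(x)$ be the leading coefficient of $Q_i$ in $y$. Let $Z\subset\R^m$ be given by Proposition \ref{prp:real} for
$$
P(x)=\prod_{k=1}^m(x_k-2)\cdot\prod_{i=1}^{n-m}L_i(x)\,Q_i(x,2)\,\disc_yQ_i(x).
$$
Let $S$ be the union of $X_0$, the grid $\{-1,0,1\}^n$, and, for each $\Gamma$, its frontier $\overline\Gamma\setminus\Gamma$ and its part over $Z$. Then $\dim S<m$, and $S$ has bounded complexity. Because of the grid, there is nothing to cover unless $\delta<1/2$.

If $(a,f(a))\in\Gamma\setminus S_\delta$, then $\dist(a,Z)\ge\delta/m$. Otherwise, follow a shortest segment from $a$ to $Z$ until it first leaves $U\setminus Z$. By the bound on the derivatives, its lift to $\Gamma$ converges to a point of $S$ within $\delta$ of $(a,f(a))$, which is impossible. So Proposition \ref{prp:real} covers all such $a$ with $O((\log(1/\delta))^m)$ maps $\psi$, for an $\e$ which we fix below.

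Over each $\psi$, the roots $\zeta$ of $Q_i(\psi(w),\cdot)$ are holomorphic, distinct, and different from $2$. Consider the boundedly many maps $\Psi=(\psi,\zeta_1,\dots,\zeta_{n-m})$, where $\zeta_i$ is a real root of $Q_i$. The sets $\Psi((-\e,\e)^m)$ cover $\Gamma\setminus S_\delta$. The function $L_i(\psi)\zeta_i$ satisfies a monic equation obtained from $Q_i$, and so has bounded degree. Therefore each $\Psi_k-2$ is a quotient of two nowhere vanishing functions of bounded degree. By Lemma \ref{lem:const}, its modulus varies by a factor of at most $3$ on $\eta\Delta^m$, where $\eta$ depends only on the complexity of $X$.

Take $\e=\eta/54$, and keep those $\Psi$ for which $\Psi(\eta\Delta^m)$ meets $I^n$. For these, $|\Psi_k-2|\le9$ on $\eta\Delta^m$, and the Schwarz lemma gives
$$
|\Psi_k(w)-\Psi_k(0)|\le\frac{18}{\eta}\max_i|w_i|,\qquad w\in\eta\Delta^m.
$$
Hence $z\mapsto\Psi(\e z)$ is an a-chart. It is semi-algebraic, because its components are real analytic and algebraic. These a-charts cover $X\setminus S_\delta$. \qed

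\end{document}
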